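\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\contra}[1]{\stackrel{#1}{\frown}}
\newcommand{\step}[1]{\medskip\noindent\fbox{$#1$}\ \ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\large\textbf{A Short Proof of the Fourth Moment Theorem\\ for $q$-Brownian Chaos}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent{\bf Abstract:} In 2012, Deya, Noreddine and Nourdin extended the Fourth Moment Theorem to the $q$-Brownian motion, $q\in[0,1]$: normalized multiple integrals of order $n$ with symmetric kernels converge to the $q^{n^2}$-Gaussian law if and only if their fourth moments tend to $2+q^{n^2}$. We give a short proof of this theorem and of its multidimensional version, without any product or diagram formula for multiple integrals. The fourth moment condition forces the integral to be close to $A+A^*$, where $AA^*-q^{n^2}A^*A$ is close to the identity, and this relation determines all the moments. The method also yields the theorem for mirror-symmetric kernels, a case which these authors left open.\par}

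\section{Introduction and main results}

The $q$-Brownian motion, proposed by Frisch and Bourret \cite{FB} and constructed by Bo\.zejko and Speicher \cite{BS1}, connects the free Brownian motion ($q=0$) to the classical one ($q=1$). We begin with its definition. Throughout, $q\in[0,1]$, $0^0=1$, and all kernels are real-valued.

Write $\cP_2(r)$ for the set of partitions of $\{1,\dots,r\}$ into pairs. Two pairs $\{s,t\}$ and $\{s',t'\}$ \emph{cross} if $s<s'<t<t'$, and $\Cr(\pi)$ is the number of crossings of $\pi\in\cP_2(r)$.

\begin{definition}
For $q<1$, a $q$-Brownian motion is a family $\{X_t\}_{t\ge0}$ of self-adjoint elements of a tracial $W^*$-probability space $(\mathcal A,\vp)$ such that
\[
\vp(X_{t_1}\cdots X_{t_r})=\sum_{\pi\in\cP_2(r)}q^{\Cr(\pi)}\prod_{\{l,m\}\in\pi}(t_l\wedge t_m).
\]
For $q=1$, $X$ is a classical Brownian motion and $\vp$ is the expectation; the same formula holds. The law of $X_t$ is denoted by $\cG_q(0,t)$.
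\end{definition}

Let $I_n(f)$ be the multiple integral of $f\in L^2(\R_+^n)$ with respect to $X$ (see Section~\ref{s:fock}). Nualart and Peccati \cite{NP} discovered that, for $q=1$, the second and fourth moments decide whether such integrals are asymptotically Gaussian. Kemp, Nourdin, Peccati and Speicher \cite{KNPS} proved the analogue for $q=0$. The following result of \cite{DNN} covers the whole interval.

\begin{theorem}[Deya, Noreddine, Nourdin]\label{t:main}
Let $q\in[0,1]$ and $n\ge1$, and let $f_k\in L^2(\R_+^n)$ be symmetric functions with $\vp(I_n(f_k)^2)\to1$. As $k\to\infty$, the following are equivalent:

\smallskip\noindent (i) $\vp(I_n(f_k)^4)\to2+q^{n^2}$.

\smallskip\noindent (ii) $I_n(f_k)$ converges in law to $\cG_{q^{n^2}}(0,1)$.
\end{theorem}

Convergence in law means convergence of all moments. We shall see that in this setting it is the same as weak convergence.

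The proof in \cite{DNN} starts from Donati-Martin's product formula \cite{DM}. By an induction that tracks crossings, it derives a formula for the $r$th moment as a sum over pairings of $nr$ points (see also Effros and Popa \cite{EP}). It then sorts these pairings, bounds the negligible ones, and projects the others onto pairings of $r$ points. A separate computation with permutations of $2n$ points handles the fourth moment. For $q\in\{0,1\}$, Nourdin \cite{No} gave an elementary proof by iterating the product formula.

Our purpose is to replace these steps by one commutation relation. On the Fock space, let $A^*$ be the operator $\xi\mapsto f\otimes\xi$ and let $A$ be its adjoint. Moving annihilators to the right of creators gives
\[
I_n(f)=A+A^*+\text{remainder},\qquad AA^*=q^{n^2}A^*A+\|f\|_q^2+\text{remainder}.
\]
The exponent $n^2$ is the cost of moving $n$ annihilators past $n$ creators. Applied to the vector $f$, these two identities show that the fourth moment controls the contractions of $f$. The contractions in turn control both remainders. Without its remainders, the system is that of a $q^{n^2}$-Gaussian variable. This proves Theorem~\ref{t:main} and, with no further effort, the multidimensional theorem of \cite{DNN} (Theorem~\ref{t:multi} below). We do not assume the cases $q=0$ and $q=1$.

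Several ingredients are known, although we prove what we need of them. The first identity is the Wick formula of Bo\.zejko, K\"ummerer and Speicher \cite{BKS}. The principal part of the second is the rule, found by Greenberg and Hilborn \cite{GH}, that a bound state of $n$ particles with $q$-statistics has $q^{n^2}$-statistics. Lemma~\ref{l:norm} is a crude form of estimates of Bo\.zejko \cite{Bo} and Nou \cite{Nou}. Splitting the square of the integral into chaoses goes back to \cite{NP}, and our last step is the usual computation of moments from mixed commutation relations \cite{BS2}. Our contribution is to combine them so that the error in the commutation relation is governed by the fourth moment.

The authors of \cite{DNN} asked whether symmetry can be weakened to \emph{mirror symmetry}, $f(t_1,\dots,t_n)=f(t_n,\dots,t_1)$, which for $q<1$ just says that $I_n(f)$ is self-adjoint. Kemp and Miyagawa \cite{KM} recently recorded the question as open. Our method answers it.

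\begin{theorem}\label{t:mirror}
Theorem~\ref{t:main} remains true if the $f_k$ are only mirror-symmetric.
\end{theorem}

For negative $q$ the criterion can fail \cite{DNN}; see Zhao \cite{Z} for recent results in that range.

Section~\ref{s:2} establishes the two identities. Section~\ref{s:proof} proves Theorem~\ref{t:main} in its multidimensional form. Section~\ref{s:mirror}, on which nothing else depends, proves Theorem~\ref{t:mirror}.

\section{$q$-Brownian chaos and commutation relations}\label{s:2}

\subsection{Multiple integrals and Fock space}\label{s:fock}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the usual $L^2$ scalar product and norm, and $\|\cdot\|_\op$ for the corresponding operator norm. For $f,g\in L^2(\R_+^n)$, set
\[
\langle f,g\rangle_q=\sum_{\sigma\in\mathfrak S_n}q^{\mathrm{inv}(\sigma)}\int_{\R_+^n}f(t_{\sigma(1)},\dots,t_{\sigma(n)})\,g(t_1,\dots,t_n)\,dt,
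\]
where $\mathrm{inv}$ counts inversions, and $\|f\|_q^2=\langle f,f\rangle_q$. Kernels of different orders are declared orthogonal. If $f$ is symmetric, then
\begin{equation}\label{e:sym}
\langle f,g\rangle_q=[n]_q!\,\langle f,g\rangle,\qquad\text{where }[n]_q!=\sum_{\sigma\in\mathfrak S_n} q^{\mathrm{inv}(\sigma)}\ge1.
\end{equation}

If $J_1,\dots,J_n$ are disjoint bounded intervals, $I_n(\mathbf 1_{J_1}\otimes\dots\otimes\mathbf 1_{J_n})$ is the product, in this order, of the increments of $X$ over them. Linear combinations of such kernels are called \emph{elementary}. They are dense, and $I_n$ extends to $L^2(\R_+^n)$ by linearity and the isometry $\vp(I_n(f)^*I_m(g))=\langle f,g\rangle_q$; see \cite{DM}.

Fix disjoint bounded intervals $J_1,\dots,J_N$ and put $e_x=|J_x|^{-1/2}\mathbf 1_{J_x}$. For a word $w=w_1\cdots w_m$ in the letters $1,\dots,N$, put $e_w=e_{w_1}\otimes\dots\otimes e_{w_m}$. Let $H_m$ be the span of the $e_w$ with $|w|=m$, let $H_0=\R\Omega$, and let $\cF$ be the algebraic direct sum of the $H_m$. We write $f=\sum_wf(w)e_w$ for $f\in H_m$. \emph{No constant below depends on $N$ or on the intervals.} The creators and annihilators are
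\[
a_x^*e_w=e_{xw},\qquad a_xe_w=\sum_{s=1}^{|w|}q^{s-1}\delta_{x,w_s}\,e_{w_1\cdots\widehat{w_s}\cdots w_m},\qquad a_x\Omega=0,
\]
where the hat marks a deleted letter. They satisfy
\begin{equation}\label{e:ccr}
a_xa_y^*=\delta_{x,y}+q\,a_y^*a_x .
\end{equation}
The following facts are the construction of the $q$-Brownian motion in \cite{BS1}.

\begin{theorem}[Bo\.zejko, Speicher]\label{t:BS}
The form $\langle\cdot,\cdot\rangle_q$ is positive semidefinite, and it is positive definite on each $L^2(\R_+^m)$ if $q<1$. The operators $a_x$ and $a_x^*$ are adjoint for this form. Under the state $Y\mapsto\langle\Omega,Y\Omega\rangle_q$, the operators $a_x+a_x^*$ have the same joint moments as the variables $I_1(e_x)$.
\end{theorem}

Finitely many elementary kernels always lie in a common space $\cF$, and their coefficients vanish on words with a repeated letter. To compute their joint moments, we may therefore take $\vp(Y)$ to be the coefficient of $\Omega$ in $Y\Omega$, and
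\begin{equation}\label{e:def}
I_n(f)=\sum_{|w|=n}f(w)\,(a_{w_1}+a^*_{w_1})\cdots(a_{w_n}+a^*_{w_n}).
\end{equation}

\subsection{Normal ordering}

Put $a_w^*=a_{w_1}^*\cdots a_{w_m}^*$ and $a_w=a_{w_m}\cdots a_{w_1}$. For $f\in H_n$, define the adjoint operators
\[
A_f^*=\sum_wf(w)\,a_w^*,\qquad A_f=\sum_wf(w)\,a_w .
\]
Thus $A_f^*\xi=f\otimes\xi$, and $A_fg=\langle f,g\rangle_q\Omega$ for $g\in H_n$. More generally, for a linear map $K:H_s\to H_r$, viewed as a matrix indexed by words, set
\[
\Op(K)=\sum_{|u|=r,\ |v|=s}K(u,v)\,a_u^*a_v .
\]

\begin{lemma}\label{l:norm}
For $\xi\in H_m$ we have $\|\Op(K)\xi\|\le m!\,\|K\|_\op\|\xi\|$. If $\xi$ is symmetric and $m\ge s$, then $\Op(K)\xi=\tau\,(K\otimes\mathrm{Id})\xi$ for some constant $\tau\ge1$.
\end{lemma}

\begin{proof}
If $m<s$, then $\Op(K)\xi=0$. Otherwise $\Op(K)\xi=(K\otimes\mathrm{Id})T\xi$, where $T\xi=\sum_{|v|=s}e_v\otimes a_v\xi$. The map $T$ selects $s$ letters one after another and brings them to the front, weighting each selection by a power of $q$. So it is a combination of at most $m!$ permutations of the tensor factors, with coefficients in $[0,1]$, and the identity has coefficient $1$. Both claims follow.
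\end{proof}

For $f\in H_n$ and $0\le p\le n$, let $M_p(f):H_p\to H_{n-p}$ be the matrix $(u,v)\mapsto f(uv)$. The $p$th \emph{contraction} of two symmetric kernels is
\[
g\contra{p}f\,(\mathbf s,\mathbf t)=\int_{\R_+^p}g(\mathbf s,\mathbf x)f(\mathbf t,\mathbf x)\,d\mathbf x .
\]
For kernels in $\cF$, we identify it with its matrix of coefficients $M_p(g)M_p(f)^{\mathsf T}$. An operator norm is at most the Hilbert--Schmidt norm, so
\begin{equation}\label{e:op}
\|M_p(f)\|_\op^2=\|M_p(f)M_p(f)^{\mathsf T}\|_\op\le\|f\contra{p}f\|\le\|f\|^2 .
\end{equation}

\begin{lemma}\label{l:order}
Let $f\in H_n$ and $g\in H_m$ be symmetric and elementary, with $n,m\ge1$. Then
\begin{align}
I_n(f)&=A_f+A_f^*+\sum_{p=1}^{n-1}\beta_p\Op(M_p(f)),\label{e:wick}\\
A_fA_g^*&=q^{nm}A_g^*A_f+\langle f,g\rangle_q+\sum_{\substack{1\le p\le\min(n,m)\\ p<\max(n,m)}}\gamma_p\Op(g\contra{p}f).\label{e:comm}
\end{align}
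The constants depend only on $q,n,m,p$. They satisfy $\beta_p\ge1$ and $\gamma_p\ge0$, with $\gamma_p>0$ if $q>0$.
\end{lemma}

\begin{proof}
Expand \eqref{e:def} and move the annihilators to the right. The letters of $w$ are distinct, so by \eqref{e:ccr} each exchange only produces a factor $q$. Since $f$ is symmetric, each choice of $p$ positions for the annihilators contributes a power of $q$ times $\Op(M_p(f))$. That factor is $1$ when they occupy the last $p$ positions. This gives \eqref{e:wick}.

Do the same in $A_fA_g^*=\sum_{v,w}f(v)g(w)\,a_va_w^*$. By \eqref{e:ccr}, an annihilator that meets a creator either passes it, with a factor $q$, or cancels with it, with a Kronecker symbol. We obtain one term for each partial matching between the $n$ annihilators and the $m$ creators. By the symmetry of $f$ and $g$, a matching with $p$ pairs contributes a power of $q$ times $\Op(g\contra{p}f)$. The empty matching requires $nm$ exchanges and gives $q^{nm}A_g^*A_f$. If $n=m$, the complete matchings add up to a scalar, and applying both sides to $\Omega$ shows that it is $\langle f,g\rangle_q$. This gives \eqref{e:comm}.
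\end{proof}

\subsection{Reduction to elementary kernels}\label{s:red}

Lemma~\ref{l:norm}, \eqref{e:op} and \eqref{e:wick} give $\vp(I_n(f)^{2r})\le C_{q,n,r}\|f\|^{2r}$ for symmetric elementary $f$. Hence $I_n$ extends continuously from the symmetric kernels into every $L^{2r}(\vp)$. By H\"older's inequality, each joint moment of such integrals is a Lipschitz function of the kernels on bounded sets of $L^2$. The same is true of scalar products and contractions. So, in a limit theorem for a bounded sequence $\{f_k\}$, we may replace $f_k$ by a symmetric elementary kernel at distance at most $1/k$.

The bound also shows that all moments of $I_n(f_k)$ stay bounded. As the $q$-Gaussian laws are determined by their moments, weak convergence to one of them is equivalent to convergence of moments.

\section{Fourth moment theorem and an extension}

\subsection{The multidimensional theorem}\label{s:proof}

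The next statement is Theorem 3.1 of \cite{DNN}, with the value $q=1$ included.

\begin{theorem}\label{t:multi}
Let $q\in[0,1]$ and $n_1,\dots,n_d\ge1$. For $1\le i\le d$, let $f_k^i\in L^2(\R_+^{n_i})$ be symmetric and put $F_k^i=I_{n_i}(f_k^i)$. Suppose that $\langle f_k^i,f_k^j\rangle_q\to c(i,j)$ for all $i,j$. As $k\to\infty$, the following are equivalent:

\smallskip\noindent (i) $\vp((F_k^i)^4)\to(2+q^{n_i^2})\,c(i,i)^2$ for all $i$.

\smallskip\noindent (ii) $\|f_k^i\contra{p}f_k^i\|\to0$ for all $i$ and all $1\le p\le n_i-1$.

\smallskip\noindent (iii) $F_k^i$ converges in law to $\cG_{q^{n_i^2}}(0,c(i,i))$ for all $i$.

\smallskip\noindent (iv) For all $r\ge1$ and $i_1,\dots,i_r\in\{1,\dots,d\}$,
\begin{equation}\label{e:lim}
\vp(F_k^{i_1}\cdots F_k^{i_r})\to\sum_\pi\ \prod_{\{s,t\}\in\pi}c(i_s,i_t)\prod_{\substack{\{V,V'\}\subset\pi\\ \text{crossing}}}q^{n_Vn_{V'}}.
\end{equation}
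The sum runs over the $\pi\in\cP_2(r)$ such that $n_{i_s}=n_{i_t}$ for each pair $V=\{s,t\}$ of $\pi$, and $n_V$ is this common value.
\end{theorem}

Theorem~\ref{t:main} is the equivalence of (i) and (iii) for $d=1$. The transfer principle and the $q$-Breuer--Major theorem of \cite{DNN} are deduced there from Theorem~\ref{t:multi}, and those deductions are unaffected.

\medskip\noindent{\it Proof of Theorem \ref{t:multi}.}
By \eqref{e:sym} the kernels are bounded in $L^2$. By Section~\ref{s:red} we may assume that they are elementary, and that for each $k$ they lie in a common space $\cF$.

\step{(iv)\Rightarrow(iii)\Rightarrow(i)} For $i_1=\dots=i_r=i$, the limit in \eqref{e:lim} is the $r$th moment of $\cG_{q^{n_i^2}}(0,c(i,i))$. For $r=4$, this moment is $(2+q^{n_i^2})c(i,i)^2$.

\step{(i)\Rightarrow(ii)} This is immediate from the following inequality. (An exact formula is obtained by another route in \cite[Proposition 3.2]{DNN}.)

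\begin{proposition}\label{p:four}
There is $\kappa=\kappa(q,n)>0$ such that, for all symmetric elementary $f\in H_n$,
\[
\vp(I_n(f)^4)\ge(2+q^{n^2})\|f\|_q^4+\kappa\sum_{p=1}^{n-1}\|f\contra{p}f\|^2 .
\]
\end{proposition}

\begin{proof}
Since $I_n(f)\Omega=f$, the left side is $\|I_n(f)f\|_q^2$. The terms of \eqref{e:wick} send $f$ into distinct spaces $H_m$, so their images are orthogonal. We have $\|A_ff\|_q^2=\|f\|_q^4$, and we compute $\|A_f^*f\|_q^2=\langle f,A_fA_f^*f\rangle_q$ by \eqref{e:comm}. With $M_p=M_p(f)$, this gives
\begin{equation}\label{e:four}
\vp(I_n(f)^4)-(2+q^{n^2})\|f\|_q^4=\sum_{p=1}^{n-1}\Big\{\beta_p^2\|\Op(M_p)f\|_q^2+\gamma_p\langle f,\Op(M_pM_p^{\mathsf T})f\rangle_q\Big\}.
\end{equation}
By the second part of Lemma~\ref{l:norm} and \eqref{e:sym}, there are $\tau,\tau'\ge1$ such that
\begin{align*}
\Op(M_p)f&=\tau\,f\contra{p}f,\\
\langle f,\Op(M_pM_p^{\mathsf T})f\rangle_q&=\tau'\operatorname{tr}(M_p^{\mathsf T}M_pM_p^{\mathsf T}M_p)=\tau'\|f\contra{p}f\|^2 .
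\end{align*}
Both terms in the braces are thus non-negative. If $q>0$, keep the second one, as $\gamma_p>0$. If $q=0$, keep the first one, as $\|\cdot\|_q=\|\cdot\|$.
\end{proof}

\step{(ii)\Rightarrow(iv)} Write $A_i=A_{f_k^i}$, with $k$ understood. Write $Y\approx Z$ if, for each fixed $m$, the operator norm of $Y-Z$ on $H_m$ tends to $0$ as $k\to\infty$. By \eqref{e:op} and (ii), $\|M_p(f_k^i)\|_\op$ is bounded for every $p$ and tends to $0$ when $0<p<n_i$. Each remainder term of \eqref{e:wick} and \eqref{e:comm} contains such a vanishing factor, so Lemma~\ref{l:norm} gives
\begin{equation}\label{e:approx}
F_k^i\approx A_i+A_i^*,\qquad A_iA_j^*\approx q^{n_in_j}A_j^*A_i+c(i,j),\qquad A_i\Omega=0 .
\end{equation}
By the same lemma, all these operators are bounded on each $H_m$ uniformly in $k$, and they change the degree by a bounded amount. We may therefore use \eqref{e:approx} inside any product of fixed length, at the price of an error $o(1)$ in its expectation.

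Expand $(A_{i_1}+A_{i_1}^*)\cdots(A_{i_r}+A_{i_r}^*)\Omega$ into monomials. In each one, push the rightmost annihilator to the right. Either it reaches $\Omega$ and gives $0$, or it cancels with a creator and gives a factor $c(\cdot,\cdot)$, which vanishes unless their orders agree. Repeat with the next annihilator, and so on. A term in which a creator survives has expectation $0$. The remaining terms are indexed by the pairings $\pi$ in \eqref{e:lim}, each occurring once, with annihilators at the left ends of the pairs.

When the annihilator of a pair $V=\{s<t\}$ travels to its partner, the creators still in its way are those of the pairs $V'=\{s'<t'\}$ with $s'<s<t'<t$. Each gives a factor $q^{n_Vn_{V'}}$. So every crossing is counted exactly once, and \eqref{e:lim} follows. \qed

\subsection{Mirror-symmetric kernels}\label{s:mirror}

Without symmetry the same argument applies, but the powers of $q$ in Lemma~\ref{l:order} have to be recorded.

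\medskip\noindent{\it Proof of Theorem \ref{t:mirror}.}
For $q=1$, symmetrizing a kernel does not change its integral, so let $q<1$. Only (i)$\Rightarrow$(ii) needs a proof. Write $\langle\xi,\eta\rangle_q=\langle\xi,P_m\eta\rangle$ on $L^2(\R_+^m)$. Being a linear combination of permutations, $P_m$ satisfies a polynomial equation, so its spectrum consists of finitely many eigenvalues. They are positive by Theorem~\ref{t:BS}. Hence there is $\varepsilon>0$ with $P_m\ge\varepsilon$ for all $m\le2n$. In particular, $\{f_k\}$ is bounded in $L^2$.

Let $f\in H_n$ be elementary and mirror-symmetric. For $S\subset\{1,\dots,n\}$, let $w_S$ be the corresponding subword of $w$, and let $\iota(S)$ be the number of pairs $s<t$ with $s\notin S$ and $t\in S$. Define $B_p:H_{n-p}\to H_p$ and $K_p:H_{n-p}\to H_{n-p}$ by
\[
B_p(u,v)=\sum_{|S|=p}\ \sum_{w:\,w_S=u,\ w_{S^c}=v}q^{\iota(S)}f(w),\qquad K_p=B_p^{\mathsf T}P_pB_p .
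\]
These weighted shuffles are those of \cite{Bo,Nou}. Let $R$ be the isometry that reverses words. We claim that
\begin{gather}
a_uf=\sum_v(P_pB_p)(u,v)\,e_v\qquad(|u|=p),\label{e:m1}\\
I_n(f)=\sum_{p=0}^n\Op(RB_p^{\mathsf T}),\qquad A_fA_f^*=\sum_{p=0}^nq^{(n-p)^2}\Op(K_p).\label{e:m2}
\end{gather}

In $a_ue_w$, deleting a letter costs a factor $q$ for each letter still present on its left. If $S$ is the set of deleted positions, the letters outside $S$ account for $q^{\iota(S)}$. The other factors, summed over the order of deletion, make up $\langle e_u,e_{w_S}\rangle_q$. This proves \eqref{e:m1}.

By mirror symmetry, we may write the $n$ factors of \eqref{e:def} in the reverse order. Normally ordering the term with annihilators indexed by $S$ then takes $\iota(S)$ exchanges, and gives $q^{\iota(S)}a^*_{Rw_{S^c}}a_{w_S}$. This proves the first formula in \eqref{e:m2}.

For the second, apply the rule $a_xA_g^*=A^*_{a_xg}+q^mA_g^*a_x$, valid for $g\in H_m$, to $a_{w_1},\dots,a_{w_n}$ in turn. Let $S$ index the annihilators that act on the kernel, and let $p=|S|$. An annihilator with index $s\notin S$ passes $n-p+\#\{t\in S:t>s\}$ creators. Therefore
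\[
a_wA_f^*=\sum_Sq^{(n-|S|)^2+\iota(S)}A^*_{a_{w_S}f}\,a_{w_{S^c}} .
\]
Multiplying by $f(w)$, summing over $w$ and using \eqref{e:m1} proves the claim.

The terms $p=0$ and $p=n$ in \eqref{e:m2} are $A_f^*$ and $A_f$ in the first formula, and $q^{n^2}A_f^*A_f$ and $\|f\|_q^2$ in the second. Since $\|B_p\|_\op\le\binom np\|f\|$, the reduction of Section~\ref{s:red} applies to mirror-symmetric kernels as well.

Now repeat the computation of \eqref{e:four}. The matrix $K_p$ is positive semidefinite, hence a sum of matrices $hh^{\mathsf T}$. So $\Op(K_p)$ is a sum of operators $A_h^*A_h$, and $\langle f,\Op(K_p)f\rangle_q\ge0$. By \eqref{e:m1}, the vector $\Op(RB_p^{\mathsf T})f$ has coefficient matrix $RK_p$. It follows that
\[
\vp(I_n(f)^4)-(2+q^{n^2})\|f\|_q^4\ \ge\ \varepsilon\sum_{p=1}^{n-1}\|K_p\|_\op^2\ \ge\ \varepsilon^3\sum_{p=1}^{n-1}\|B_p\|_\op^4 .
\]
Under (i), the matrices $K_p$ and $B_p$ attached to $f_k$ thus tend to $0$ in operator norm for $0<p<n$. Lemma~\ref{l:norm} and \eqref{e:m2} give \eqref{e:approx} with $d=1$ and $c(1,1)=1$. The derivation of \eqref{e:lim} from \eqref{e:approx} did not use symmetry, so (ii) follows. \qed

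\end{document}
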